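\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ra}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\dr}{\partial}
\newcommand{\g}{\nabla}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\n}[2]{\|#1\|_{#2}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\title{An elementary proof of reconstruction and stability\\ for discontinuous absorption maps in acousto-optic imaging}
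\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the results of Ammari, Nguyen and Seppecher on recovering a discontinuous absorption map from acousto-optic data. The proof uses no microlocal analysis and no fine properties of functions with bounded variation. It applies to all such functions and to any smooth closed surface of sources, and it gives the rate $\eta^{1/2-s}$ in $H^s$, $0\le s<1/2$, where $\eta$ is the width of the acoustic front. Two assertions in the original statements need a correction, as we show by examples.
\end{abstract}

\noindent{\footnotesize Mathematics Subject Classification: 35R30, 35B30.}

\section{Introduction}

In \cite{ABGS}, Ammari, Bossy, Garnier and Seppecher proposed to sharpen a low-resolution imaging method by displacing the medium with thin spherical acoustic fronts. The idea was applied to diffuse optical tomography in \cite{ABGNS} for smooth absorption maps, and in \cite{AGNS} for piecewise smooth ones. Ammari, Nguyen and Seppecher \cite{ANS} then reached the class $SBV^\infty$ of bounded special functions of bounded variation whose gradient has a bounded absolutely continuous part. Their result has two halves. The measurements determine an internal datum $\Psi$ \cite[Theorem 3.10]{ANS}, and a small $\Psi$ determines the absorption stably through a fixed point iteration \cite[Theorem 4.2, Proposition 4.3]{ANS}. We use the numbering of the arXiv version.

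The proof in \cite{ANS}, the only one we know, rests on a density estimate for the derivative of the absorption, a geometric ``wrap condition'' on the sources, a Helmholtz decomposition for distributions, and Palamodov's microlocal estimates \cite{Pal} for the spherical means Radon transform $\Ra$, whose injectivity is assumed. Our purpose is to prove both halves without any of these.

We first recall the model. Let $D\Subset\Om$ be smooth bounded domains of $\R^d$, $d\in\{2,3\}$. The sources lie on $Y=\dr D$, which is connected. (This $D$ is the domain $D'$ of \cite[Section 3.5]{ANS}.) Fix $l>0$, $0<\ul a\le a_0\le\ol a$, and a non negative, non zero $g\in H^{1/2}(\dr\Om)$. The unknown absorption belongs to
\[
\A_0=\{a\in L^2(\Om):\ \ul a\le a\le\ol a,\ a=a_0\text{ outside }D\},
\]
and its light fluence $\Phi=F[a]\in H^2(\Om)$ solves
\begin{equation}\label{fluence}
-\Delta\Phi+a\Phi=0\ \text{ in }\Om,\qquad l\dr_\nu\Phi+\Phi=g\ \text{ on }\dr\Om .
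\end{equation}
Let $w\ge0$ be smooth, supported in $[-1,1]$, with $\int w=1$, and put $w_\eta(t)=\eta^{-1}w(t/\eta)$. A front of center $y\in Y$, radius $r$ and width $\eta$ produces the displacement
\[
v(x)=\frac{\eta^2}{r}\,w_\eta(|x-y|-r)\,e_y(x),\qquad e_y(x)=\frac{x-y}{|x-y|}.
\]
As in \cite{ANS}, the model presupposes that $Id+v$ is a diffeomorphism for the radii in use. With $a_v=a\circ(Id+v)^{-1}$ and $\Phi_v=F[a_v]$, the data are
\[
M_\eta(y,r)=\frac1{\eta^2}\int_\Om(a_v-a)\Phi\Phi_v ,
\]
and the internal datum is the potential $\Psi$ in $\Phi^2\rD a=\rD\Psi+\g\times G$ that vanishes on $Y$.

Theorem \ref{th:data} recovers $\Psi$ in $H^s(D)$ at the rate $\eta^{1/2-s}$, for every $s<1/2$ and every $a\in\A_0\cap BV(\Om)$ equal to $a_0$ near $Y$. Theorem \ref{th:fix} gives the fixed point and its stability. Two assertions of \cite{ANS} cannot be kept word for word, and we do not claim them.
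\begin{itemize}
\item Theorem 3.10 of \cite{ANS} announces the rate $\eta^{1/4}$ without saying for which $s\in\,]0,1/2[$, or how $\Ra^{-1}$ acts outside the range of $\Ra$. We obtain at least this rate for $s\le1/4$. For $s>1/4$ it is false for the standard series inverse, with or without a frequency cut-off (Proposition \ref{cex1}).
\item Theorem 4.2 of \cite{ANS} says that the iteration map, which ends with a truncation, is a contraction in $H^s$. This is false (Proposition \ref{cex2}). The map is a contraction in $L^2$, and the same iteration is a contraction in $H^s$ once each cycle is taken to begin with the truncation. The existence and uniqueness of the fixed point and the stability estimate all hold.
\end{itemize}

Three observations shorten the argument. An explicit barrier gives $\Phi_v-\Phi=O(\eta)$, so that linearizing the data is a computation on a ray. Green's formula for the Dirichlet eigenfunctions of $D$ expresses the Fourier coefficients of $\Psi$ through the linearized data. Finally, $\Psi=A_{\Phi^2}(a-a_0)$ for an invertible operator $A_\rho$ that is \emph{linear} in $\rho$, which gives both the regularity of $\Psi$ and the contraction.

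The datum $\Psi$, the iteration and identity \eqref{ray} come from \cite{ABGNS,AGNS,ANS}. The inversion of spherical means by eigenfunctions is due to Kunyansky \cite{Kun}. Inequality \eqref{cluster} is due to Barnett and Hassell \cite[Theorem 1.3]{BH}; see also \cite{HT,Xu}. Its proof, by Rellich's identity \cite{Rel}, is included. The construction of $A_\rho$ follows the transposition method of \cite{LM}.

Section 2 collects the tools, Section 3 recovers $\Psi$, and Section 4 recovers $a$. The appendix contains the two examples and is not used in the proofs. Constants $C$ depend only on $\Om,D,l,g,\ul a,a_0,\ol a$ and $s$, unless otherwise stated.

\section{Preliminaries}

\subsection{Bounds on the light fluence}

Let $u\in H^2(\Om)$ satisfy $-\Delta u+au\ge0$ in $\Om$ and $l\dr_\nu u+u\ge0$ on $\dr\Om$. Testing with its negative part shows that $u\ge0$. We call this the comparison principle. The following bounds are standard; compare \cite{ABGNS}.

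\begin{prop}\label{fl}
For measurable $a,a'$ with values in $[\ul a,\ol a]$, we have $F[a]\ge1/C$ in $D$ and
\[
\n{F[a]}{H^2(\Om)}+\n{F[a]}{C^1(\ol D)}\le C,\qquad
\n{F[a]^2-F[a']^2}{H^2(D)}\le C\n{a-a'}{L^2(\Om)}.
\]
\end{prop}

\begin{proof}
By comparison, $0\le F[\ol a]\le F[a]\le F[\ul a]$. Here $F[\ul a]\in H^2(\Om)\subset L^\infty(\Om)$, and $F[\ol a]>0$ in $\Om$ by the strong maximum principle. So $\Delta F[a]$ is uniformly bounded, and the global $H^2$ and interior $C^1$ estimates apply. The difference $F[a]-F[a']$ solves \eqref{fluence} with source $(a'-a)F[a']$ and zero boundary data, so its $H^2$ norm is at most $C\n{a-a'}{L^2}$. It remains to recall that $H^2(D)$ is an algebra.
\end{proof}

\subsection{Dirichlet eigenfunctions}

Let $(\phi_j)$ be a real orthonormal basis of $L^2(D)$ with $-\Delta\phi_j=\la_j^2\phi_j$, $\phi_j|_Y=0$ and $0<\la_1\le\la_2\le\cdots$. Write $u_j=\int_Du\phi_j$. For $0\le s\le1$, let $\cH^s$ be the space with squared norm $\sum\la_j^{2s}u_j^2$. These spaces interpolate between $\cH^0=L^2(D)$ and $\cH^1=H^1_0(D)$, and $\cH^s\subset H^s(D)$. For $s<1/2$, we have $\cH^s=H^s(D)$ with equivalent norms, and extension by zero is bounded into $H^s(\R^d)$; see \cite[Chapter 1, Section 11]{LM}.

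\begin{lem}\label{window}
Let $\La\ge\la_1$, $J=[\La,\La+1[$ and $E\in C^1(\ol J;L^2(Y))$. Then
\[
\sum_{\la_j\in J}\Big|\int_YE(\la_j)\,\dr_\nu\phi_j\,d\sigma\Big|^2\le C\La^2\sup_J\big(\n{E}{L^2(Y)}+\n{E'}{L^2(Y)}\big)^2 .
\]
\end{lem}

\begin{proof}
Let $u$ be a real combination of the $\phi_j$ with $\la_j\in J$, and let $V$ be a smooth field on $\ol D$ equal to $\nu$ on $Y$. The divergence theorem for $2(V\cdot\g u)\g u+(\La^2u^2-|\g u|^2)V$ gives
\[
\int_Y(\dr_\nu u)^2=\int_D\Big[2(V\cdot\g u)(\Delta u+\La^2u)+2\sum_{i,k}\dr_iV_k\,\dr_iu\,\dr_ku+(\La^2u^2-|\g u|^2)\,\g\cdot V\Big].
\]
Both $\n{\g u}{L^2}$ and $\n{\Delta u+\La^2u}{L^2}$ are at most $(2\La+1)\n u{L^2}$. Hence $\n{\dr_\nu u}{L^2(Y)}\le C\La\n u{L^2(D)}$, and by duality
\begin{equation}\label{cluster}
\sum_{\la_j\in J}\Big|\int_Yf\,\dr_\nu\phi_j\,d\sigma\Big|^2\le C\La^2\n f{L^2(Y)}^2,\qquad f\in L^2(Y).
\end{equation}
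Now write $E(\la_j)=E(\La)+\int_J\1_{\{t<\la_j\}}E'(t)\,dt$, and use Minkowski's inequality together with \eqref{cluster} for $f=E(\La)$ and $f=E'(t)$.
\end{proof}

\subsection{The internal data operator}

Let $X=H^2(D)\cap H^1_0(D)$, so that $\Delta:X\to L^2(D)$ is an isomorphism. For $\rho\in H^2(D)$ put $L_\rho\ph=\g\cdot(\rho\g\ph)$. Since $H^2\subset L^\infty$ and $H^1\subset L^4$, we have $\n{L_\rho\ph}{L^2}\le C\n\rho{H^2}\n\ph{H^2}$. Define $A_\rho$ as the adjoint of $L_\rho\Delta^{-1}$ in $L^2(D)$, that is,
\begin{equation}\label{defA}
\int_D(A_\rho f)\,\Delta\ph=\int_Df\,\g\cdot(\rho\g\ph)\qquad\text{for all }\ph\in X .
\end{equation}
If in addition $\rho\in C^1(\ol D)$, substitution in \eqref{defA} shows that
\begin{equation}\label{explA}
A_\rho f=\rho f-z,\qquad\text{where } z\in H^1_0(D),\quad\Delta z=\g\cdot(f\g\rho).
\end{equation}

\begin{lem}\label{lemA}
Let $0\le s\le1$. The operator $A_\rho$ depends linearly on $\rho$, and its norm on $\cH^s$ is at most $C\n\rho{H^2(D)}$. If $\rho=F[a]^2$ with $\ul a\le a\le\ol a$, then $A_\rho$ is invertible on $\cH^s$ and its inverse has norm at most $C$.
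\end{lem}

\begin{proof}
By interpolation, it suffices to treat $s=0$ and $s=1$. For $s=0$ the first bound was proved above. If $\rho=F[a]^2$, Proposition \ref{fl} and the $H^2$ estimate for Lipschitz coefficients \cite[Theorem 8.12]{GT} show that $L_\rho:X\to L^2(D)$ has a uniformly bounded inverse. The same is then true of $A_\rho$.

For $f,\psi\in H^1_0(D)$, the relation $\psi=A_\rho f$ is equivalent to
\[
\int_D\g\psi\cdot\g\ph=\int_D\rho\,\g f\cdot\g\ph\qquad\text{for all }\ph\in H^1_0(D).
\]
The Lax--Milgram theorem solves this for $\psi$ with the bound $\n\rho{L^\infty}$ and, when $\min\rho>0$, for $f$ with the bound $1/\min\rho$. This is the case $s=1$.
\end{proof}

\section{Recovery of the internal data}

In this section $a\in\A_0\cap BV(\Om)$, $b=a-a_0$ and $\Phi=F[a]$. The set $K=\supp b$ is at distance at least $2r_0>0$ from $Y$, and $0<\eta\le\min(1,r_0/2)$. Constants may also depend on $w$, $r_0$ and $|\rD a|(\Om)$.

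All we need about $BV$ is that the standard mollifications $b^\e\in C^\infty_c(D)$, $\e\le r_0$, satisfy $\n{b-b^\e}{L^1}\le\e|\rD a|(\Om)$ and $\n{\g b^\e}{L^1}\le|\rD a|(\Om)$, and that $\g b^\e\to\rD a$ weakly as measures. Since $|b|\le C$ and $|\g b^\e|\le C/\e$, it follows that
\begin{equation}\label{moll}
\n{b-b^\e}{L^2}^2+\e^2\n{\g b^\e}{L^2}^2\le C\e .
\end{equation}

\subsection{Step 1: Linearizing the measurements}

The map $Id+v$ preserves the shell $S=\{x:\,||x-y|-r|<\eta\}$ and is the identity outside it. Hence $|v|\le2\eta$ and $a_v=a$ outside $S$. If $S$ misses $K$, then $a_v=a$ everywhere. So only the radii $r\in I=[r_0,r_0+\diam D]$ matter.

\begin{lem}\label{barrier}
For $y\in Y$ and $r\in I$, we have $\n{\Phi_v-\Phi}{L^\infty(\Om)}\le C\eta$.
\end{lem}

\begin{proof}
The function $u=\Phi_v-\Phi$ satisfies $|-\Delta u+a_vu|=|(a-a_v)\Phi|\le C_0\1_S$ and $l\dr_\nu u+u=0$. Let $\kappa(t)\in[0,2\eta]$ be the length of $[0,t]\cap[r-\eta,r+\eta]$, and set
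\[
U(x)=2\eta\,(l+\diam\Om)-\int_0^{|x-y|}\kappa(t)\,dt .
\]
On $\ol\Om$ we have $U\ge2\eta l$ and $|\g U|\le2\eta$, so $l\dr_\nu U+U\ge0$. Moreover $-\Delta U=\kappa'+(d-1)\kappa/|x-y|\ge\1_S$. The comparison principle for $C_0U\pm u$ gives $|u|\le C_0U\le C\eta$.
\end{proof}

Let $m_y$ be the scalar measure $\Phi^2e_y\cdot\rD a$. The ideal measurement of \cite{ANS} is
\[
\tilde M_\eta(y,r)=-\frac1{\eta^2}\int\Phi^2v\cdot\rD a=-\frac1r\int w_\eta(|x-y|-r)\,m_y(dx).
\]

\begin{prop}\label{lin}
For every $y\in Y$, we have $\int_I|M_\eta-\tilde M_\eta|(y,r)\,dr\le C\eta$.
\end{prop}

\begin{proof}
On a ray $y+t\omega$, $|\omega|=1$, the map $Id+v$ acts as an increasing diffeomorphism $t\mapsto\tau(t)$. Let $p$ be continuous on $\R^d$ and equal to $\Phi\Phi_v$ on $D$, and let $\Pi$ be a primitive of $p(y+t\omega)t^{d-1}$. For $f\in C_c^\infty(]0,\infty[)$,
\[
\int(f\circ\tau^{-1}-f)\,\Pi'=\int f\,(\Pi\circ\tau-\Pi)'=-\int f'\,(\Pi\circ\tau-\Pi).
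\]
Take $f(t)=b^\e(y+t\omega)$, integrate in $\omega$, and let $\e\to0$. Since $a_v-a$ is supported in $D$, we get
\begin{equation}\label{ray}
\eta^2M_\eta=-\int q\,e_y\cdot\rD a,\qquad q(x)=\int_0^{|v(x)|}p\big(x+te_y(x)\big)\Big(1+\frac t{|x-y|}\Big)^{d-1}dt .
\end{equation}
The passage to the limit is valid because $qe_y$ is continuous near $K$. For $x\in K$, the integrand in $q$ equals $\Phi^2(x)+O(\eta)$, by Lemma \ref{barrier} and because $\Phi\in C^1(\ol D)$. Thus $|q-\Phi^2|v||\le C\eta|v|$ on $K$, and
\[
|M_\eta-\tilde M_\eta|(y,r)\le C\eta\int w_\eta(|x-y|-r)\,|\rD a|(dx).
\]
Integrating in $r$ gives the result.
\end{proof}

\subsection{Step 2: The potential part of $\Phi^2\rD a$}

Define $\Psi=A_{\Phi^2}b$. Taking $\ph=\phi_j$ in \eqref{defA} gives
\begin{equation}\label{coef}
\la_j^2\Psi_j=\int\Phi^2\,\g\phi_j\cdot\rD a .
\end{equation}

\begin{prop}\label{helm}
The function $\Psi$ is smooth in $\ol D\setminus\supp(\rD a)$ and vanishes on $Y$. There is $G\in H^1(D)$, scalar if $d=2$, such that $\Phi^2\rD a=\rD\Psi+\g\times G$ in $D$. For $0\le s<1/2$, we have $\Psi\in H^s(D)$ and
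\begin{equation}\label{tail}
\sum_j\la_j^{2s}\min(1,\eta\la_j)^2\,\Psi_j^2\le C\eta^{1-2s}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{explA}, $\Psi=\Phi^2b-z$ with $z\in H^1_0(D)$. The product rule gives
\[
\Phi^2\rD a-\rD\Psi=\g z-b\,\g\Phi^2 .
\]
The right side is a divergence free field in $L^2(D)$. As $\dr D$ is connected, such a field is the curl of an element of $H^1(D)$ \cite[Chapter I, Theorems 3.1 and 3.4]{GR}. In particular $\Psi$ is harmonic away from $\supp(\rD a)$. Near $Y$ it equals $-z$, so it has zero trace and is smooth up to $Y$.

Next, split $\Psi=A_{\Phi^2}(b-b^\e)+A_{\Phi^2}b^\e$. Lemma \ref{lemA}, with $s=0$ for the first term and $s=1$ for the second, and \eqref{moll} give
\[
\sum_j\min(1,\e\la_j)^2\,\Psi_j^2\le C\e .
\]
Multiply by $\e^{-1-2s}$ and integrate over $0<\e<\eta$. This yields \eqref{tail}, because
\[
\int_0^\eta\min(1,\e\la)^2\e^{-1-2s}d\e\ \ge\ \la^2\,\frac{\min(\eta,1/\la)^{2-2s}}{2-2s}\ \ge\ \frac12\,\la^{2s}\min(1,\eta\la)^2 .
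\]
For a fixed $\eta$, \eqref{tail} shows that $\Psi\in\cH^s=H^s(D)$.
\end{proof}

Two such potentials differ by a harmonic function that vanishes on $Y$, so $\Psi$ is the internal datum of \cite{ANS}. It extends to an element of $H^s(\R^d)$ that is smooth outside $\supp(\rD a)$, and $G$ extends to an element of $H^1(\R^d)$.

\subsection{Step 3: Computing the coefficients of $\Psi$}

Let $\Gamma_\la(|x|)$ be the outgoing fundamental solution of $-\Delta-\la^2$. Thus $\Gamma_\la(r)=e^{i\la r}/(4\pi r)$ if $d=3$, and $\Gamma_\la(r)=\frac i4H_0^{(1)}(\la r)$ if $d=2$. Its derivative has the form $\Gamma_\la'(r)=e^{i\la r}\beta(\la,r)$, with
\begin{equation}\label{symb}
|\beta|+|\dr_r\beta|+|\dr_\la\beta|+|\dr_\la\dr_r\beta|\le C\la^{(d-1)/2}\qquad(\la\ge\la_1,\ r\in I).
\end{equation}
Indeed, $\beta=(i\la r-1)/(4\pi r^2)$ if $d=3$. If $d=2$, then $\beta=-\frac i4\la\,k(\la r)$ with $k(t)=e^{-it}H^{(1)}_1(t)$, and Hankel's expansion gives $k^{(n)}(t)=O(t^{-1/2-n})$ as $t\to\infty$ \cite[Chapter 7]{Olv}.

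Our approximation of $\Psi$ is the finite sum
\begin{equation}\label{series}
\Psi_\eta=\sum_{\la_j\le1/\eta}(\re c_j)\,\phi_j,\qquad
c_j=-\frac1{\la_j^2}\int_Y\int_IrM_\eta(y,r)\,\Gamma'_{\la_j}(r)\,\dr_\nu\phi_j(y)\,dr\,d\sigma(y).
\end{equation}
Write $\hat w(\xi)=\int w(t)e^{-i\xi t}dt$.

\begin{prop}\label{err}
The errors $\e_j=c_j-\hat w(\eta\la_j)\Psi_j$ satisfy
\[
\sum_{\La\le\la_j<\La+1}|\e_j|^2\le C\eta^2\La^{d-3}\qquad(\La\ge\la_1).
\]
\end{prop}

\begin{proof}
Since $\phi_j$ vanishes on $Y$, Green's formula reads $\phi_j(x)=\int_Y\Gamma_{\la_j}(|x-y|)\dr_\nu\phi_j(y)\,d\sigma(y)$ for $x\in D$. Inserting it in \eqref{coef} gives
\[
\la_j^2\Psi_j=\int_Y\dr_\nu\phi_j(y)\int\Gamma'_{\la_j}(|x-y|)\,m_y(dx)\,d\sigma(y).
\]
On the other hand, the definition of $\tilde M_\eta$ gives
\[
-\int_Ir\tilde M_\eta(y,r)\,\Gamma'_\la(r)\,dr=\iint w(t)\,\Gamma'_\la(|x-y|-\eta t)\,dt\,m_y(dx).
\]
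Therefore $\e_j=\la_j^{-2}\int_YE(\la_j,y)\,\dr_\nu\phi_j(y)\,d\sigma(y)$, where
\begin{align*}
E(\la,y)={}&\int_Ir\,(\tilde M_\eta-M_\eta)(y,r)\,\Gamma'_\la(r)\,dr\\
&+\iint w(t)\,e^{i\la(|x-y|-\eta t)}\big[\beta(\la,|x-y|-\eta t)-\beta(\la,|x-y|)\big]\,dt\,m_y(dx).
\end{align*}
Use Proposition \ref{lin} for the first term and the mean value theorem for the second. With \eqref{symb}, this gives $|E|+|\dr_\la E|\le C\eta\la^{(d-1)/2}$. By Lemma \ref{window}, the sum is at most $C\La^{-4}\cdot\La^2\cdot\eta^2\La^{d-1}$.
\end{proof}

The three steps combine into the first main result.

\begin{theo}\label{th:data}
Let $a\in\A_0\cap BV(\Om)$ be equal to $a_0$ near $Y$, and let $0\le s<1/2$. There are $\Psi\in H^s(D)$, smooth outside $\supp(\rD a)$ and zero on $Y$, and $G\in H^1(D)$ such that
\[
\Phi^2\rD a=\rD\Psi+\g\times G\quad\text{in }D .
\]
The function $\Psi_\eta$ computed from $M_\eta$ by \eqref{series} satisfies
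\[
\n{\Psi_\eta-\Psi}{H^s(D)}\le C\eta^{1/2-s}.
\]
\end{theo}

\begin{proof}
Only the estimate remains to be proved. Since $|\hat w(\xi)-1|\le|\xi|$,
\[
\n{\Psi_\eta-\Psi}{\cH^s}^2\le2\sum_j\la_j^{2s}\min(1,\eta\la_j)^2\,\Psi_j^2+2\eta^{-2s}\sum_{\la_j\le1/\eta}|\e_j|^2 .
\]
The first sum is bounded by \eqref{tail}. The last one is covered by at most $2/\eta$ intervals of length one, and each contributes at most $C\eta^2$ by Proposition \ref{err}.
\end{proof}

\begin{rem}
Formula \eqref{series} is the reconstruction $\Ra^{-1}\circ P[M_\eta]+h$ of \cite{ANS}, cut at the frequency $1/\eta$. To see this, let $W=P[M_\eta]=-\int_0^rM_\eta(y,t)\,t^{2-d}dt$, and let $W_\infty(y)$ be its value for large $r$. Then $-rM_\eta=r^{d-1}\dr_rW$. Integrating by parts with $(r^{d-1}\Gamma_\la')'=-\la^2r^{d-1}\Gamma_\la$, we find
\[
c_j=\int_Y\int_0^\infty(W-W_\infty)\,\Gamma_{\la_j}(r)\,r^{d-1}\,\dr_\nu\phi_j\,dr\,d\sigma+\int_Dh\,\phi_j ,
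\]
where $h$ is harmonic in $D$ and equals $W_\infty/|S^{d-1}|$ on $Y$. The first term is Kunyansky's formula \cite{Kun} for the $j$th coefficient of $\Ra^{-1}[W-W_\infty]$.
\end{rem}

\section{Stable recovery of the absorption map}

From now on $0\le s<1/2$ and $\Psi$ is any element of $H^s(D)$. Functions on $D$ are extended by zero, and $H^s(\Om)$ carries the Gagliardo norm. For a fixed $R>\n{a_0}{H^s(\Om)}$, let $\A_s=\{a\in\A_0:\n a{H^s(\Om)}\le R\}$.

\subsection{The change of unknown as an inverse operator}

In \cite{ANS}, the absorption is updated from a fluence $\Phi$ by
\begin{equation}\label{defG}
G_\Psi[\Phi]=a_0+\frac\Psi{\Phi^2}+\tilde a,\qquad\tilde a\in H^1_0(D),\quad\g\cdot(\Phi^2\g\tilde a)=\g\cdot(2\Psi\g\log\Phi).
\end{equation}

\begin{prop}\label{propG}
If $\ul a\le a,a'\le\ol a$ and $\rho=F[a]^2$, then $G_\Psi\circ F[a]=a_0+A_\rho^{-1}\Psi$ and
\begin{equation}\label{key}
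\n{G_\Psi\circ F[a]-G_{\Psi'}\circ F[a']}{H^s(\Om)}\le C\n\Psi{H^s}\n{a-a'}{L^2}+C\n{\Psi-\Psi'}{H^s}.
\end{equation}
\end{prop}

\begin{proof}
For $\ph\in X$, the equation for $\tilde a$ gives
\[
\int_D\Big(\frac\Psi\rho+\tilde a\Big)\g\cdot(\rho\g\ph)=\int_D\Psi\Delta\ph+\int_D(\Psi\g\log\rho-\rho\g\tilde a)\cdot\g\ph=\int_D\Psi\Delta\ph .
\]
So $A_\rho(\Psi/\rho+\tilde a)=\Psi$. With $\rho'=F[a']^2$, linearity in $\rho$ gives
\[
A_\rho^{-1}\Psi-A_{\rho'}^{-1}\Psi'=A_{\rho'}^{-1}\big(A_{\rho'-\rho}A_\rho^{-1}\Psi+\Psi-\Psi'\big).
\]
Now \eqref{key} follows from Lemma \ref{lemA} and Proposition \ref{fl}.
\end{proof}

\subsection{The fixed point and its stability}

Let $Tu=\max(\min(u,\ol a),\ul a)$. The iteration of \cite{ANS} is $a^{n+1}=T\circ G_\Psi\circ F[a^n]$, with $a^0\in\A_0$.

\begin{theo}\label{th:fix}
There is $\delta>0$ such that the following holds for $\Psi,\Psi'\in H^s(D)$.
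\begin{enumerate}
\item[(i)] The maps $G_\Psi\circ F$ on $\A_s$ and $G_\Psi\circ F\circ T$ on $H^s(\Om)$ are $H^s$-Lipschitz with constant $C\n\Psi{H^s}$. The map $T\circ G_\Psi\circ F$ is $L^2$-Lipschitz on $\A_0$ with constant $C\n\Psi{L^2}$. It sends $\A_0$ into $\A_s$ if $\n\Psi{H^s}$ is small enough, depending on $R$.
\item[(ii)] If $\n\Psi{L^2}\le\delta$, then $T\circ G_\Psi\circ F$ has a unique fixed point $a_\Psi\in\A_0$, which lies in $\A_s$ if $\n\Psi{H^s}$ is small enough. With $u_\Psi=G_\Psi\circ F[a_\Psi]$, so that $a_\Psi=Tu_\Psi$,
\[
\n{a^n-a_\Psi}{L^2}\le C2^{-n},\qquad\n{G_\Psi\circ F[a^n]-u_\Psi}{H^s}\le C2^{-n}\n\Psi{H^s}.
\]
\item[(iii)] If also $\n{\Psi'}{L^2}\le\delta$, then
\[
\n{a_\Psi-a_{\Psi'}}{L^2}\le C\n{\Psi-\Psi'}{L^2},\qquad
\n{u_\Psi-u_{\Psi'}}{H^s}\le C(1+\n\Psi{H^s})\n{\Psi-\Psi'}{H^s}.
\]
\end{enumerate}
\end{theo}

\begin{proof}
The truncation is a $1$-Lipschitz function of a real variable and fixes $a_0$. The Lipschitz bounds in (i) therefore follow from \eqref{key}, with $s=0$ for the last one. For the same reason,
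\[
\n{T\circ G_\Psi\circ F[a]-a_0}{H^s}\le\n{G_\Psi\circ F[a]-a_0}{H^s}\le C\n\Psi{H^s},
\]
which completes (i).

Choose $\delta$ so that $C\delta\le1/2$ for the constant of \eqref{key} with $s=0$. Then $T\circ G_\Psi\circ F$ is a contraction of the closed bounded set $\A_0\subset L^2(\Om)$. Banach's theorem gives $a_\Psi$ and the first bound in (ii), and \eqref{key} gives the second. Finally, \eqref{key} with $s=0$ yields
\[
\n{a_\Psi-a_{\Psi'}}{L^2}\le\tfrac12\n{a_\Psi-a_{\Psi'}}{L^2}+C\n{\Psi-\Psi'}{L^2}.
\]
This is the first bound in (iii). Inserting it in \eqref{key} gives the second.
\end{proof}

Proposition 4.3 of \cite{ANS} concerns data for which $G_\Psi\circ F$ and $G_{\Psi'}\circ F$ are themselves contractions of $\A_s$, say with constant $\theta<1$. It also follows at once. By \eqref{key} with equal absorption arguments, their fixed points satisfy $\n{a-a'}{H^s}\le\theta\n{a-a'}{H^s}+C\n{\Psi-\Psi'}{H^s}$.

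\begin{cor}
Let $a$ and $\Psi$ be as in Theorem \ref{th:data}, and assume $\n\Psi{L^2}\le\delta/2$, which holds if $\n{a-a_0}{L^2}$ is small. Then, for small $\eta$ and with constants as in Section 3,
\[
\n{u_{\Psi_\eta}-a}{H^s(\Om)}\le C\eta^{1/2-s}.
\]
\end{cor}

\begin{proof}
Since $\Psi=A_{\Phi^2}(a-a_0)$, we have $\n\Psi{L^2}\le C\n{a-a_0}{L^2}$ and $G_\Psi\circ F[a]=a$. So $u_\Psi=a_\Psi=a$. Apply Theorem \ref{th:data}, and then Theorem \ref{th:fix}(iii) with $\Psi'=\Psi_\eta$.
\end{proof}

\section{Concluding remarks}

Bounded variation entered only through the total mass of $\rD a$ and the mollification estimate \eqref{moll}. Apart from connectedness, which serves only to write a divergence free field as a curl, nothing was required of the shape of $Y$. The second stage needs $\Psi$ to be small in $L^2$ alone, which allows a high contrast on a small set. We do not know whether this smallness can be removed. Numerical experiments with the iteration can be found in \cite[Section 5]{ANS}.

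\appendix
\section{Why the two corrections are needed}

Throughout this appendix, $0<s<1/2$ and $c=\ol a-a_0>0$.

\begin{prop}\label{cex1}
Let $d=2$ and $a=a_0+c\1_B$, where $B\Subset D$ is a disc. Let $\Psi^*_\eta\in H^s(D)$ have the coefficients $\re c_j$ for $\la_j\le1/\eta$, the others being arbitrary. Then $\n{\Psi^*_\eta-\Psi}{H^s}$ is not $O(\eta^\gamma)$ for any $\gamma>1/2-s$.
\end{prop}

\begin{proof}
Suppose that it is. We may assume $\gamma\le1-s$. Put $N=1/\eta$, and let all sums run over $N/2<\la_j\le N$. In this range $1-\re\hat w(\eta\la_j)\ge\int w(t)(1-\cos\frac t2)\,dt>0$, while $\sum|\e_j|^2\le CN^{-2}$ by Proposition \ref{err}. Hence $\sum\Psi_j^2\le CN^{-2(s+\gamma)}$ for all large $N$. As $s+\gamma>1/2$, a dyadic summation gives $\Psi\in\cH^{1/2}$. By Lemma \ref{lemA}, $\1_B\in H^{1/2}(D)$, which is false.
\end{proof}

\begin{prop}\label{cex2}
For any $L,\delta'>0$, there is $\Psi$ with $\n\Psi{H^s}\le\delta'$ such that $T\circ G_\Psi\circ F$ is not $L$-Lipschitz on $\A_s$ for the $H^s$ norm.
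\end{prop}

\begin{proof}
Suppose the contrary. For small $t\ge0$, $a_t=a_0+t\1_D$ belongs to $\A_s$. The function $\rho_t=F[a_t]^2$ has a derivative $\dot\rho=2\Phi\dot\Phi$ in $H^2(D)$ at $t=0$. Here $\Phi=F[a_0]$, and $-\Delta\dot\Phi+a_0\dot\Phi=-\1_D\Phi$ with zero Robin data. Thus $\dot\rho\in C^1(\ol D)$, and $\dot\rho<0$ in $D$ by the strong maximum principle.

Put $Z=-A_{\rho_0}^{-1}A_{\dot\rho}$. By \eqref{explA} and \eqref{defG}, $Zf=-(\dot\rho/\rho_0)f+z$ with $\n z{H^1}\le C\n f{L^2}$. Take $f=c\1_Q$, where the cube $Q$ shrinks to a point of $D$. Then $\n f{H^s}\to0$ and $\n z{L^2(Q)}\le|Q|^{1/3}\n z{L^6}=o(|Q|^{1/2})$. We may therefore fix $Q$ such that $\n{A_{\rho_0}(c\1_Q)}{H^s}<\delta'$ and $q=Z(c\1_Q)$ is not identically zero on $Q$.

Let $Q'$ be the union of the black cells of a checkerboard on $Q$. Set $f=c\1_Q+\e(\1_{Q\setminus Q'}-\1_{Q'})$ and $\Psi=A_{\rho_0}f$, with $0<\e<c$ so small that $\n\Psi{H^s}\le\delta'$. Then
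\[
u_t:=G_\Psi\circ F[a_t]=a_0+f+tZf+o(t)\quad\text{in }L^2(D).
\]
We have $\ul a<u_0<\ol a$ on $Q'$ and $u_0>\ol a$ on $Q\setminus Q'$. So $(Tu_t-Tu_0)/t\to\1_{Q'}Zf$ in $L^2(Q)$. The Lipschitz bound and lower semicontinuity give $\n{\1_{Q'}Zf}{H^s(Q)}\le L\n{\1_D}{H^s(\Om)}$. Letting $\e\to0$, we obtain the same bound for $\1_{Q'}q$, for every checkerboard.

As the mesh tends to zero, $\1_{Q'}q$ converges to $q/2$ weakly in $L^2(Q)$, hence strongly, since $H^s(Q)$ is compactly embedded in $L^2(Q)$. But $|\1_{Q'}q-q/2|=|q|/2$ on $Q$, a contradiction.
\end{proof}

\end{document}
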